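# Exact criteria for halving and unfolding incidence geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for the halving of a residually connected geometry to be a residually connected geometry. In particular, we determine exactly when the halving group of a regular hypertope is a C-group and when it defines a hypertope. The criterion weakens a hypothesis of Piedade and Tranchida. It also contains a new condition, and we show that their main theorem fails without it. We then extend halving from a leaf of the diagram to a tail of any length $k$. The obstructions are subgroups of $\mathrm{Sym}(k+1)$, and for non-degenerate regular hypertopes we classify the admissible ones.

## 1. Introduction

All geometries have finite rank. A *hypertope* is a thin, residually connected geometry, and it is *regular* if it is flag-transitive [FLW]. Two types are *joined* if some residue of those two types is not a generalized digon.

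Let $\Gamma$ be a residually connected geometry in which type $0$ is joined to no type other than $1$, and every residue of type $\{0\}$ has two elements. The elements of types $0$ and $1$ are the vertices and edges of a graph $X$, possibly with multiple edges. For a flag $F$ with no element of type $0$ or $1$, let $X_F$ be the connected subgraph formed by the vertices and edges incident with $F$.

*Halving* replaces the types "vertex" and "edge" by the two ends of an edge. For a regular hypertope with distinguished generators $\rho_i$, it replaces $\rho_0$ by $\rho_0\rho_1\rho_0$. The resulting group is the *halving group*.

### Known results

Halving is classical for regular polyhedra of type $\{4,q\}$ [MS, §7B]. Lefèvre-Percsy, Percsy and Leemans [LPL] gave geometric constructions under the following hypotheses, where $x$ is any element of type other than $0,1$.

- **(B1)** $X$ has no multiple edges.
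- **(B2)** An edge with both ends in $X_x$ is incident with $x$.

Montero and Weiss [MW] proved that halving a regular polytope whose face poset is a lattice gives a regular hypertope.

The most general statement I know is that of Piedade and Tranchida [PT], which I quote from the arXiv version. Under (B1) and (B2) they define a halving geometry $\mathcal H(\Gamma)$, recalled in Section 4. They state that it is residually connected, and that it is a regular hypertope when $\Gamma$ is. They note that the hemicube can be halved although it violates (B2), and suggest that this is sporadic.

### New results

We define the halving as a chamber system, without assuming (B1) or (B2). We say that $\Gamma$ *halves* if this is the chamber system of a residually connected geometry. That geometry is then $\mathcal H(\Gamma)$. Consider two new conditions.

- **(B2°)** An edge whose ends are joined by a walk of *odd* length in $X_x$ is incident with $x$.
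- **(B3)** If $F\neq\emptyset$ and $X_F$ is bipartite, then $X_x$ is bipartite for some $x\in F$.

**Theorem A.**

1. $\Gamma$ halves if and only if (B1), (B2°) and (B3) hold.
2. If $\Gamma$ is a hypertope, these conditions hold if and only if $\mathcal H(\Gamma)$ is a hypertope.
3. If $\Gamma$ is a regular hypertope, its halving group is a C-group if and only if (B1) and (B3) hold.
4. A polytope with no digonal $2$-face halves if and only if (B2°) holds.

Condition (B2°) is strictly weaker than (B2): the hemicube of every odd rank halves (Example 7). Condition (B3) does not follow from (B1) and (B2). Example 6 is a regular hypertope of rank $4$ which satisfies (B1) and (B2), but whose halving is not residually connected. So the main theorem of [PT] needs a correction, and (B3) is exactly the missing hypothesis.

Halving is the case $k=1$ of a more general operation, which we call *unfolding*. Let $\Gamma$ be a regular hypertope over $I$ whose diagram has a tail
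$$0\overset{3}{\text{———}}1\overset{3}{\text{———}}\cdots\overset{3}{\text{———}}(k-1)\overset{p}{\text{———}}k,$$
where $0,\dots,k-1$ are joined to nothing else. Put $T=\{0,\dots,k\}$ and $L=I\setminus T$. Identify $S=\langle\rho_0,\dots,\rho_{k-1}\rangle$ with $\mathrm{Sym}(T)$, and set
$$\tau_i=\rho_i\cdots\rho_{k-1}\rho_k\rho_{k-1}\cdots\rho_i\quad(i\in T),\qquad \tau_l=\rho_l\quad(l\in L),$$
$$H_J=\langle\tau_i: i\notin J\rangle,\qquad H=H_\emptyset,\qquad \Pi_J=H_J\cap S.$$

Elements with type in $T$ are called *faces*. We call $\Gamma$ *non-degenerate* if the following hold. For $k=1$ they are (B1) and (B2).

- **(N1)** Every nonempty set of at most $k+1$ pairwise adjacent vertices is the vertex set of exactly one face.
- **(N2)** A face is incident with an element $x$ of type in $L$ whenever all its vertices are.

We say that $H$ *defines a hypertope* if the $\tau_i$ are the distinguished generators of a regular hypertope with group $H$.

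**Theorem B.**

1. If $\Gamma$ is non-degenerate, then $H$ is a C-group if and only if $\Pi_J=\bigcap_{j\in J}\Pi_j$ for all nonempty $J\subseteq I$.
2. If $\Gamma$ is non-degenerate, then $H$ defines a hypertope if and only if it is a C-group and one of the following holds:
   - (i) $\Pi_0=1$;
   - (ii) $\Pi_0\cong\mathrm{Sym}(k)$, and $\Pi_l\in\{1,S\}$ for all $l\in L$;
   - (iii) $k=4$ and $\Pi_0$ is a Klein four-group.
3. If $p$ is odd, then $H$ defines a hypertope if and only if $\Gamma$ is non-degenerate.

In the new diagram, every pair in $T$ has label $p$ if $p$ is odd, and $p/2$ otherwise. Every node of $T$ is joined to $L$ as $k$ was.

The exceptional case (iii) occurs (Example 9). Both theorems follow from Theorem 4, which assumes neither thinness nor symmetry. For $k\ge2$ that theorem does assume that faces are determined by their vertices.

**Sources of ideas.** For $L=\emptyset$, our chamber system is essentially the complete unfolding of Izmestiev and Joswig [IJ], and $\Pi_\emptyset$ is Joswig's group of projectivities [J]. Using several copies of a vertex set as types is an older idea; see [N, LPL]. For Coxeter groups with $p$ even, $H$ is one of the reflection subgroups studied in [G, BD]. The twisting of [PT2] goes in the opposite direction, from a geometry for a group to one for a semidirect product.

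## 2. The unfolding

### Background

A chamber system over $I$ is a set with equivalence relations $\approx_i$ for $i\in I$. Write $[c]_J$ for the class of $c$ under the equivalence relation generated by the $\approx_i$ with $i\notin J$. The associated incidence system has the classes $[c]_i$ as elements of type $i$, two being incident when they meet. We use two standard results.

**Chamber systems** [BC, Theorem 3.4.6]. A connected chamber system is that of a residually connected geometry if and only if the following hold.

- **(G1)** $[c]_J=\bigcap_{j\in J}[c]_j$ for all $c$ and all $J\ne\emptyset$.
- **(G2)** Pairwise meeting classes $[c_j]_j$, $j\in J$, have a common chamber.

The geometry is then the associated incidence system. In particular, two chambers of a residually connected geometry that contain a given flag are joined by a gallery of chambers containing that flag.

**Direct sum theorem** [BC, Theorem 2.1.6]. In a residually connected geometry, elements whose types lie in different components of the diagram are incident.

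### Tails

Let $\Gamma$ be a residually connected geometry over $I=T\sqcup L$, where $T=\{0,\dots,k\}$ and $k\geq1$. From now on we assume that $T$ is a *tail*, meaning:

- no type $i<k$ is joined to a type other than $i\pm1$;
- every residue of type $\{0,\dots,k-1\}$ is the geometry of proper faces of a $k$-simplex, with dimension as type.

This covers both settings of the introduction. In the second, $\langle\rho_0,\dots,\rho_{k-1}\rangle\cong\mathrm{Sym}(k+1)$, because in no proper quotient of that group are the Coxeter generators distinct involutions.

Let $f,g$ be incident faces, with $f$ of smaller type. By the direct sum theorem in the residue of $g$, the face $f$ is incident with every element that is incident with $g$ and has larger type or type in $L$. Hence the faces incident with a $k$-face $s$ correspond, through their vertex sets, to the nonempty subsets of the vertex set $V(s)$.

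The set $\mathcal C$ of chambers of $\Gamma$ therefore consists of the triples
$$c=(s,v,F),$$
where $s$ is a $k$-face, $v:T\to V(s)$ is a bijection, and $F$ is a flag of type $L$ incident with $s$. The $i$-face of $c$ has vertices $v(0),\dots,v(i)$.

The group $S=\mathrm{Sym}(T)$ acts freely on $\mathcal C$ by $c\sigma=(s,v\circ\sigma,F)$. For $i<k$, the other chamber $i$-adjacent to $c$ is $c\,(i\ \,i{+}1)$. Let $S$ act on $I$ fixing $L$ pointwise, and let $S_J$ be the pointwise stabilizer of $J\subseteq I$.

The *$J$-label* $\lambda_J(c)$ consists of:

- the restriction of $v$ to $J\cap T$;
- the face of $s$ with vertex set $v(J\cap T)$, if $J\cap T\neq\emptyset$;
- the elements of $F$ with types in $J$.

The $J$-label determines the $J'$-label for $J'\subseteq J$. If $J\cap T$ is an initial segment of $T$, then $\lambda_J(c)$ carries the same information as the subflag of $c$ of type $J$.

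**Definition.** Put $c\approx_i d$ if $\lambda_{I\setminus\{i\}}(c)=\lambda_{I\setminus\{i\}}(d)$. Fix a connected component $\mathcal C_0$ of this chamber system, and let $U(\Gamma)$ be its associated incidence system. We say that $\Gamma$ *unfolds* (for $k=1$, *halves*) if $\mathcal C_0$ satisfies (G1) and (G2).

For $i\in\{k\}\cup L$, the relation $\approx_i$ is $i$-adjacency in $\Gamma$. For every $i\in T$, it moves the ordered simplex across the facet opposite $v(i)$. From now on $[c]_J$ refers to these relations. The definition gives
$$[c\sigma]_J=[c]_{\sigma J}\,\sigma\qquad(\sigma\in S).\tag{1}$$

**Lemma 1.** $\lambda_J(c)=\lambda_J(d)$ if and only if $d\in[c\sigma]_J$ for some $\sigma\in S_J$.

*Proof.* The $J$-label is preserved by $S_J$ and by each $\approx_i$ with $i\notin J$. This proves "if".

For the converse, (1) lets us assume that $J\cap T$ is an initial segment. The set $\bigcup_{\sigma\in S_J}[c\sigma]_J=[c]_JS_J$ is closed under $S_J$ and under $\approx_i$ for $i\notin J$. If $i<k$ and $i\notin J$, then $(i\ \,i{+}1)\in S_J$. So the set is closed under $i$-adjacency in $\Gamma$ for every $i\notin J$. By residual connectedness, it contains all chambers having the same subflag of type $J$ as $c$. ∎

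Taking $J=\emptyset$ shows that $S$ permutes the components of $\mathcal C$ transitively. So $U(\Gamma)$ is well defined up to a permutation of $T$, and each of (G1) and (G2) holds on $\mathcal C_0$ if and only if it holds on all of $\mathcal C$.

Define the *holonomy groups*
$$\Pi_J(c)=\{\sigma\in S: c\sigma\in[c]_J\}.$$
Since labels are constant on classes, $\Pi_J(c)\subseteq S_J$. By (1), it is the stabilizer of $[c]_J$ in $S_J$. It decreases as $J$ grows. Equation (1) also gives
$$\Pi_J(c\sigma)=\sigma^{-1}\Pi_{\sigma J}(c)\,\sigma\qquad(\sigma\in S),\tag{2}$$
$$c\pi\in[c\sigma]_J\iff\pi\in\Pi_J(c)\,\sigma\qquad(\pi\in S,\ \sigma\in S_J).\tag{3}$$

**Lemma 2.** Suppose $T\setminus J=\{k-1,k\}$. Let $Y$ be the connected graph whose vertices and edges are the $(k-1)$-faces and $k$-faces incident with the subflag of $c$ of type $J$. Then $\Pi_J(c)=1$ if and only if $Y$ is bipartite. In that case the chambers containing the subflag form two classes $[\,\cdot\,]_J$, distinguished by the colour of their $(k-1)$-face.

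*Proof.* Here $S_J=\{1,\alpha\}$ with $\alpha=(k{-}1\ \,k)$. For a chamber $d$ containing the subflag, let $y(d)$ be its $(k-1)$-face. The $k$-face of $d$ is an edge of $Y$ with ends $y(d)$ and $y(d\alpha)$. Each $\approx_i$ with $i\notin J$ preserves $y(d)$ or $y(d\alpha)$.

If $Y$ is bipartite, the colour of $y(d)$ is therefore constant on classes. So $\alpha\notin\Pi_J(c)$, and by Lemma 1 there are exactly two classes.

Conversely, let $\Pi_J(c)=1$. Then there are two classes, exchanged by $\alpha$. Since $S_{J\cup\{k-1\}}=1$, Lemma 1 shows that the class of $d$ depends only on $y(d)$. Colouring $y(d)$ by this class gives a proper $2$-colouring of $Y$. ∎

**Proposition 3.** Suppose that $\Gamma$ unfolds. Let $K\subseteq L$, and let $i,j\in T$ be distinct.

1. The residues of $U(\Gamma)$ of types $K$ and $\{i\}\cup K$ are isomorphic to residues of $\Gamma$ of types $K$ and $\{k\}\cup K$, respectively.
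2. The incidence graph of a residue of type $\{i,j\}$ is a component of the bipartite double of a graph $Y$, where $Y$ is a residue of $\Gamma$ of type $\{k-1,k\}$.
3. $U(\Gamma)$ is thin if and only if $\Gamma$ is thin.
4. If $G$ is flag-transitive on $\Gamma$, then a subgroup of index $[S:\Pi_\emptyset(c)]$ is flag-transitive on $U(\Gamma)$.

*Proof.* A residue of cotype $J$ has chamber system $[c]_J$. By (1) we may assume that $J\cap T$ is an initial segment.

In part 1 we have $S_J=1$. By Lemma 1, $[c]_J$ is a residue of $\Gamma$, with its original adjacencies.

In part 2, the chambers with a given $J$-label are the directed edges of $Y$. The relations $\approx_k$ and $\approx_{k-1}$ mean "same tail" and "same head". This is the chamber system of the bipartite double.

For part 3, the $\approx_i$-classes with $i\in T$ are the $S$-translates of the $k$-panels of $\Gamma$. The panels with types in $L$ are unchanged, and the panels of $\Gamma$ of type less than $k$ always have two chambers.

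For part 4, $G$ commutes with $S$ and preserves each $\approx_i$. Take the stabilizer of $\mathcal C_0$, which is one of $[S:\Pi_\emptyset(c)]$ components. ∎

## 3. The general criterion

Call $\Gamma$ *simplicial* if distinct faces have distinct vertex sets. In that case
$$\lambda_J(c)=\lambda_J(d)\iff\lambda_j(c)=\lambda_j(d)\ \text{ for all }j\in J.\tag{4}$$
A class $R=[c]_j$ lies over an element $\lambda_j(R)$ of $\Gamma$. This is the vertex $v(j)$ if $j\in T$, and an element of type $j$ if $j\in L$. Consider the following conditions, for all nonempty $J\subseteq I$.

- **(C)** If classes $R_j=[c_j]_j$, $j\in J$, meet pairwise, then some chamber $c$ has $\lambda_j(c)=\lambda_j(R_j)$ for all $j\in J$.
- **(P1)** $\Pi_J(c)=\bigcap_{j\in J}\Pi_j(c)$ for every $c$.
- **(P2)** For every $c$, pairwise meeting cosets $\Pi_j(c)\sigma_j$, with $j\in J$ and $\sigma_j\in S_j$, have a common element.

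**Theorem 4.** Let $\Gamma$ be simplicial. Then (G1) is equivalent to (P1), and (G2) is equivalent to (C) together with (P2). In particular, a non-degenerate $\Gamma$ unfolds if and only if (P1) and (P2) hold.

*Proof.* Intersecting both sides of (G1) with $cS$ gives (P1).

Conversely, assume (P1) and let $d\in\bigcap_{j\in J}[c]_j$. By (4) and Lemma 1, $d\in[c\sigma]_J$ for some $\sigma\in S_J$. Then $c\sigma\in[d]_j=[c]_j$ for each $j\in J$. Hence $\sigma\in\bigcap_j\Pi_j(c)=\Pi_J(c)$, and so $d\in[c]_J$. This proves (G1).

Next let $R_j$, $j\in J$, be classes, and let $c$ satisfy $\lambda_j(c)=\lambda_j(R_j)$ for all $j\in J$. By Lemma 1, this says precisely that $R_j=[c\sigma_j]_j$ for some $\sigma_j\in S_j$. We claim that for nonempty $J'\subseteq J$,
$$\bigcap_{j\in J'}R_j\ne\emptyset\iff\bigcap_{j\in J'}\Pi_j(c)\sigma_j\ne\emptyset.\tag{5}$$
By (3), the right side says that $\bigcap_{J'}R_j$ meets $cS$, which implies the left side. Conversely, let $d\in\bigcap_{J'}R_j$. Then $\lambda_{J'}(d)=\lambda_{J'}(c)$ by (4). By Lemma 1, the subset $[d]_{J'}$ of $\bigcap_{J'}R_j$ meets $cS$. This proves (5).

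Clearly (G2) implies (C). Given (C), applying (5) to the pairs in $J$ and to $J$ itself shows that (G2) is equivalent to (P2).

Finally, let $\Gamma$ be non-degenerate. It is simplicial by (N1), so it remains to check (C). If the $R_j$ meet pairwise, the vertices $\lambda_a(R_a)$ with $a\in J\cap T$ are distinct and pairwise adjacent. The elements $\lambda_l(R_l)$ with $l\in J\cap L$ form a flag incident with all these vertices. By (N1) and (N2), the vertices, if there are any, span a face incident with this flag. Extend to a chamber and reorder the vertices of its $k$-face to obtain $c$. ∎

**Corollary 5.** Suppose that one of the following holds.

- (a) No residue of type $\{k-1,k\}$ is a bipartite graph.
- (b) The graph of vertices and edges of $\Gamma$ has a proper $(k+1)$-colouring.

Then $\Gamma$ unfolds if and only if it is non-degenerate.

*Proof.* In case (a), Lemma 2 and (2) give $(i\ j)\in\Pi_{I\setminus\{i,j\}}(c)$ for all distinct $i,j\in T$. Hence $\Pi_J(c)=S_J$ for all $J$, and $\mathcal C_0=\mathcal C$.

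In case (b), each $\approx_i$ preserves the sequence of colours of $v(0),\dots,v(k)$. Hence all holonomy groups are trivial, and the components are the sets of chambers with a given colour sequence. Name the colours so that $v(i)$ has colour $i$ on $\mathcal C_0$.

In both cases (P1) and (P2) hold, so non-degeneracy is sufficient.

Now suppose that $\Gamma$ unfolds. In both cases $S_J\cap\Pi_\emptyset(c)=\Pi_J(c)$. So by Lemma 1, a class inside $\mathcal C_0$ is determined by its label.

Take at most $k+1$ pairwise adjacent vertices, and index them as $q_a$ with $a\in A\subseteq T$, using their colours in case (b). Let $R_a\subseteq\mathcal C_0$ be the class of type $a$ over $q_a$. Any face with vertex set $\{q_a:a\in A'\}$, where $A'\subseteq A$, occurs in the $A'$-label of a chamber of $\bigcap_{A'}R_a$. In particular, the $R_a$ meet pairwise.

By (G2) they have a common chamber, so the $q_a$ span a face. By (G1) all common chambers have the same $A$-label, so this face is unique. If every $q_a$ is incident with an element $x$ of type in $L$, then the class over $x$ meets every $R_a$. By (G2), the face is then incident with $x$. ∎

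## 4. Proofs of the main theorems

### Translation to groups

Let $\Gamma$ be a regular hypertope with group $G$ and base chamber $c\in\mathcal C_0$. The group $G$ acts simply transitively on $\mathcal C$ from the left and commutes with $S$. Send $\sigma\in S$ to the element of $G$ taking $c$ to $c\sigma$. This identifies $S$ with $\langle\rho_0,\dots,\rho_{k-1}\rangle$, and $(i\ \,i{+}1)$ with $\rho_i$.

From $c\approx_k\rho_kc$ we get $c\approx_{\sigma(k)}\sigma\rho_k\sigma^{-1}c$. Thus $c\approx_i\tau_ic$ for all $i\in I$, and
$$[gc]_J=gH_Jc,\qquad \Pi_J(gc)=H_J\cap S=\Pi_J\qquad(g\in G).$$
So $U(\Gamma)$ is the coset incidence system of $(H,(H_i)_{i\in I})$, and (G1) is the intersection property of $H$. The group $H$ defines a hypertope exactly when $\Gamma$ unfolds.

### Proof of Theorem A

Let $k=1$. We first recall $\mathcal H(\Gamma)$ from [PT]. A *part* of $X_x$ is a colour class if $X_x$ is bipartite, and the whole vertex set otherwise. For a part $P$, let $\bar P$ be the other colour class in the first case, and $P$ in the second.

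The elements of $\mathcal H(\Gamma)$ are the pairs $(q,0)$, $(q,1)$ and $(x,P)$, where $q$ is a vertex and $P$ is a part of $X_x$. The incidences are:

- $(q,0)*(r,1)$ if $q$ and $r$ are adjacent;
- $(q,0)*(x,P)$ if $q\in P$;
- $(r,1)*(x,P)$ if $r\in\bar P$;
- $(x,P)*(y,Q)$ if $x*y$ and $P\cap Q\ne\emptyset$.

If $X$ is bipartite, one keeps one of the two connected components.

Since $S_0=S_1=1$, Lemma 1 identifies the classes of types $0$ and $1$ with the pairs $(v(0),0)$ and $(v(1),1)$. By Lemmas 1 and 2, a class of type in $L$ consists of the chambers that contain a given $x$ and have $v(0)$ in a given part $P$. Every flag of $\Gamma$ lies in a chamber, so two classes meet exactly in the cases listed. Thus $U(\Gamma)=\mathcal H(\Gamma)$.

*Parts 1 and 3.* Two distinct edges with the same ends give chambers $c,d$ with $d\in[c]_0\cap[c]_1$ but with different $\{0,1\}$-labels. So (G1) implies (B1). Assume (B1), which says that $\Gamma$ is simplicial, and apply Theorem 4.

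- Condition (P2) always holds, since $|S|=2$.
- If $J$ meets $T$, both sides of (P1) are trivial. If $J\subseteq L$, let $F$ be the subflag of $c$ of type $J$. By Lemma 2, $\Pi_J(c)=1$ exactly when $X_F$ is bipartite. So (P1) is (B3).
- Condition (C) is automatic unless the classes include some $(q,0)$ and $(r,1)$. It then says that the edge $qr$ is incident with $x$ for every $(x,P)$ among the classes. A part $P$ with $q\in P$ and $r\in\bar P$ exists exactly when $X_x$ has an odd walk from $q$ to $r$. So (C) is (B2°).

This proves parts 1 and 3.

*Part 2.* If $\Gamma$ is thin and halves, then $\mathcal H(\Gamma)$ is a hypertope by Proposition 3.

Conversely, let $\Gamma$ and $\mathcal H(\Gamma)$ be hypertopes. For $c\in\mathcal C_0$ put $\hat c=\{[c]_i:i\in I\}$. Suppose that $\hat c=\hat d$ with $c\neq d$. Then $c$ and $d$ have the same $v$ and $F$ but different edges, so the polygon $X_F$ is a digon. Hence $(v(1),1)$ is the only element of type $1$ incident with the rest of $\hat c$. This contradicts thinness.

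So $c\mapsto\hat c$ is injective. It therefore sends the $\approx_i$-neighbour of $c$ to the unique $i$-neighbour of $\hat c$. By connectedness it is an isomorphism of chamber systems, and $\Gamma$ halves.

*Part 4.* For a linear diagram, the direct sum theorem gives $X_F=X_x$, where $x\in F$ has least type. So (B3) holds.

It remains to deduce (B1) from (B2°). Suppose that distinct edges $e,e'$ have the same ends. Then (B2°) puts $e'$ in every $2$-face containing $e$, and such a face is a digon. ∎

### Proof of Theorem B

Part 1 follows from Theorem 4, part 3 from Corollary 5(a), and the diagram from Proposition 3. For part 2, we show that (P2) holds exactly in cases (i)–(iii).

By (2), $\Pi_{\sigma J}=\sigma\Pi_J\sigma^{-1}$. Hence $\Pi_l$ is normal in $S$ for $l\in L$. For $i\in T$, the group $\Pi_i$ is conjugate to $\Pi_0$ and normal in $S_i\cong\mathrm{Sym}(k)$. The normal subgroups of $\mathrm{Sym}(m)$ form a chain. They are $1$, $\mathrm{Alt}(m)$, $\mathrm{Sym}(m)$ and, for $m=4$, the Klein four-group.

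*Necessity.* If none of (i)–(iii) holds, there are two possibilities.

First, $k\ge3$ and $\Pi_0\cong\mathrm{Alt}(k)$. For $i\in T$, take the coset of odd permutations in $S_i$. Any two of these cosets share a transposition, since $|T|\geq 4$. They have no common element, because $\bigcap_{i\in T}S_i=1$.

Second, $\Pi_0=S_0$ and $1\ne\Pi_l\ne S$ for some $l\in L$. Then $\Pi_l$ is transitive on $T$. A coset of $\Pi_l$ other than $\Pi_l$ itself therefore meets every $S_i=\Pi_i$ with $i\in T$, but misses their intersection.

In both cases (P2) fails.

*Sufficiency.* Take pairwise meeting cosets $D_j=\Pi_j\sigma_j$, with $j\in J$ and $\sigma_j\in S_j$. If one of them is a singleton, its element lies in all the others. If $J\subseteq L$, the cosets are nested. So assume that $J$ meets $T$ and that no $D_j$ is a singleton. This disposes of case (i). In case (ii), every $D_j$ equals $S_j$ and contains the identity.

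In case (iii), each $D_l$ with $l\in J\cap L$ is a coset of $\mathrm{Alt}(5)$ or $\mathrm{Sym}(5)$. It therefore contains every $D_i$ with $i\in J\cap T$. So we may assume $J\subseteq T$.

A nontrivial element of $\Pi_i$ is an involution whose only fixed point is $i$. Hence, for $i\ne j$, we have $\Pi_i\cap\Pi_j=1$, and no nontrivial element of $\Pi_i$ commutes with a nontrivial element of $\Pi_j$.

Write $D_i\cap D_j=\{\delta_{ij}\}$. For distinct $h,i,j\in J$, the elements
$$\delta_{hi}\delta_{ij}^{-1}\in\Pi_i,\qquad \delta_{ij}\delta_{jh}^{-1}\in\Pi_j,\qquad \delta_{jh}\delta_{hi}^{-1}\in\Pi_h$$
have product $1$. Three involutions with product $1$ commute, so one of these elements is trivial. Then $D_h$, $D_i$ and $D_j$ have a common element, and $\delta_{hi}=\delta_{ij}=\delta_{jh}$. Thus all the $\delta_{ij}$ coincide. ∎

## 5. Examples

### Example 6: (B1) and (B2) are not sufficient

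Let $O$ be the octahedron graph. Colour its triangles white and black so that triangles sharing an edge have different colours. A white and a black triangle either share an edge or are disjoint.

Let $X=O\,\square\,O$ be the Cartesian product. Define $\Gamma$ as follows.

- Types $0$ and $1$ are the vertices and edges of $X$.
- Type $2$ consists of the products of two white triangles.
- Type $3$ consists of the products of two black triangles.

Incidence is inclusion, except that $x$ of type $2$ and $y$ of type $3$ are incident when they meet. In that case $x\cap y$ is a product of two edges, that is, a $4$-cycle.

The elements of any flag share a vertex. Every edge lies in exactly two elements of type $2$ and two of type $3$. It follows that $\Gamma$ is a thin geometry.

The residues of types $\{0,1\}$, $\{1,2\}$ and $\{1,3\}$ are quadrangles, and the other residues of rank $2$ are digons. The geometry and the residues of elements of types $2$ and $3$ are connected, because their graphs are. In the residue of a vertex or an edge, all $2$-elements are incident with all $3$-elements, so these residues are connected too.

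A chamber amounts to a choice, in each factor, of a vertex with a white and a black triangle through it, together with a choice of the factor containing the edge. The colour-preserving group $\mathrm{Sym}(4)$ of $O$ permutes the $24$ such triples regularly. So $\Gamma$ is a regular hypertope with group $\mathrm{Sym}(4)\wr C_2$, of order $1152$.

Products of triangles are induced subgraphs of the simple graph $X$, so (B1) and (B2) hold. For incident $x,y$ of types $2,3$, both $X_x$ and $X_y$ contain triangles, while $X_{\{x,y\}}$ is a $4$-cycle. So (B3) fails.

Concretely, the residue in $\mathcal H(\Gamma)$ of the flag over $\{x,y\}$ is the bipartite double of a $4$-cycle, which is disconnected. In the halving group,
$$\rho_0\in\langle\tau_0,\tau_1,\rho_2\rangle\cap\langle\tau_0,\tau_1,\rho_3\rangle,\qquad\rho_0\notin\langle\tau_0,\tau_1\rangle.$$
The step of [PT] that fails is the implicit assumption that the intersection of the parts along a flag $F$ is a part of $X_F$.

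### Example 7: (B2) is not necessary in any odd rank

Let $\Gamma$ be the $n$-cube modulo its central inversion, with $n\geq3$. The graph $X$ is simple, and each $X_x$ is the graph of a cube.

Consider an edge that has both ends in $x$ but is not incident with $x$. It lifts to an edge $\{a,-b\}$, where $a$ and $b$ lie in one lift of $x$ and differ in exactly $n-1$ coordinates. Such edges exist when $x$ is a facet. So (B2) always fails, while (B2°) holds exactly when $n$ is odd.

By Theorem A, $\Gamma$ halves if and only if $n$ is odd. For even $n$, the halving group is a C-group that does not define a hypertope.

### Example 8: a longer tail

The faces of the $600$-cell $\{3,3,5\}$ are exactly the cliques of its graph. Theorem B(3), with $k=3$, gives a regular hypertope with group $[3,3,5]$. Its diagram is the complete graph on four nodes with every label equal to $5$.

### Example 9: (P2) can fail, and case (iii) occurs

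Let $\Phi$ be the root system $A_2$ or $D_4$, with roots of norm $2$. Let $\Lambda$ be its lattice and $E=\Lambda/5\Lambda$, a non-degenerate quadratic space over $\mathbb F_5$. Let $\mathcal T$ be the tessellation $\{3,6\}$ or $\{3,3,4,3\}$ with vertex set $\Lambda$, and let $\Delta=\mathcal T/5\Lambda$.

The regular toroid $\Delta$ has group $E\rtimes\mathrm{Aut}(\Phi)$ and graph $\mathrm{Cay}(E,\Phi)$. Its simplices are the cliques of this graph, and for $D_4$ its facets are the induced subgraphs $K_{2,2,2,2}$. These descriptions hold in $\mathcal T$, and they descend because closed walks of length at most $4$ lift. We build a finite regular polytope with vertex figure $\Delta$.

*The graph.* Let $W=E\perp\langle u,w\rangle$, with $u,w$ isotropic and $u\cdot w=-1$. The vertices are the pairs $(n,\Psi)$, where $n\in W$ is nonzero and isotropic, and $\Psi$ is the image of $\Phi$ under an isometry $E\to n^\perp/\langle n\rangle$. Join $(n,\Psi)$ to $(n',\Psi')$ when $n\cdot n'=-1$ and $\Psi,\Psi'$ are represented by the same subset of $\langle n,n'\rangle^\perp$. By Witt's theorem, $O(W)$ is transitive on vertices. Let $Z$ be the component of $z=(u,\Phi)$.

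The neighbours of $z$ are the pairs $z_a=(w_a,\Psi_a)$ with $a\in E$. Here $w_a=w+a+\frac12(a\cdot a)u$, and $\Psi_a$ is represented by the vectors $x_a=x+(x\cdot a)u$ with $x\in\Phi$.

Put $r=a-b$. Then $w_a\cdot w_b=-\frac12\,r\cdot r$. If $r\cdot r=2$, the representative of $x_a$ orthogonal to $w_b$ is $x_a-(x\cdot r)w_a$. Modulo $w_b$ this equals $(s_rx)_b$, where $s_rx=x-(x\cdot r)r$. So $z_a$ and $z_b$ are adjacent exactly when $r\cdot r=2$ and $s_r\Phi=\Phi$.

These conditions hold if $r$ is a root. Conversely, they make some nonzero multiple of $r$ a difference of two roots. Such a difference has norm $2$, $4$, $6$ or $8$, while nonzero multiples of $r$ have norm $\pm2$ modulo $5$. So the difference is a root or twice a root, which forces $r\in\Phi$.

Hence the neighbourhood of $z$ is the graph of $\Delta$. The stabilizer of $z$ induces the full group of $\Delta$ on it. The translations come from the isometries $u\mapsto u$, $w\mapsto w_a$, $x\mapsto x+(x\cdot a)u$ for $x\in E$.

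*The polytope.* Let $\Gamma$ consist of the cliques of $Z$ and, for $D_4$, the induced subgraphs $K_{2,2,2,2,2}$. Incidence is inclusion.

For $D_4$ we check that each facet $Q$ of $\Delta$ extends to exactly one such subgraph through $z$. Write $E=\mathbb F_5^4$ and $\Phi=\{\pm e_i\pm e_j\}$. By symmetry we may take $Q=\{z_{\pm e_j}\}$. The reflection of $W$ in $w-\frac12u$ fixes $w_{\pm e_j}$ and acts on $\Psi_{\pm e_j}$ as the reflection in $e_j$. So it fixes $Q$ pointwise. It sends $z$ to $z'=(2w,\Phi)$, which is not adjacent to $z$. This gives existence.

For uniqueness, take $q\in Q$. In the neighbourhood of $q$, the vertices $z,z'$ and the six neighbours of $q$ in $Q$ form a facet of $\Delta$. A facet is determined by seven of its vertices, so $z'$ is unique.

Thus every vertex residue of $\Gamma$ is $\Delta$, and the facets are simplices or cross-polytopes. Since $Z$ is connected, $\Gamma$ is a finite regular polytope. It has type $\{3,3,6\}$ with $k=3$, or type $\{3,3,3,4,3\}$ with $k=4$. It is non-degenerate by construction.

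*The holonomy.* The group $\Pi_0$ of $\Gamma$ is the group $\Pi_\emptyset$ of $\Delta$. The tessellation $\mathcal T$ is properly $k$-coloured by $\Lambda/3\Lambda^*\cong C_3$ or $\Lambda/2\Lambda^*\cong C_2\times C_2$, respectively.

As in Corollary 5, the components of the unfolded chamber system of $\mathcal T$ correspond to the $k!$ colour sequences. The components for $\Delta$ are their orbits under $5\Lambda$, which permutes the colours regularly. So $\Pi_0$ is a normal subgroup of order $k$ in $\mathrm{Sym}(k)$. It is $\mathrm{Alt}(3)$ for $A_2$ and the Klein four-group for $D_4$.

For $D_4$ we also have $\Pi_5=1$, because $K_{2,2,2,2,2}$ is $5$-colourable. In both cases the groups $\Pi_j$ meet pairwise trivially, so (P1) holds. Theorem B now gives the following.

- For $A_2$, the group $H$ is a C-group that does not define a hypertope, although $\Gamma$ is a non-degenerate polytope.
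- For $D_4$, we are in case (iii). The unfolding is a finite regular hypertope of rank $6$, whose diagram is a star with five edges labelled $3$.
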